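\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}^{2}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Periodic perturbations of central force problems]{Periodic perturbations of central force problems: a short proof via the Schauder--Tychonoff theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the planar system
\[
\ddot x = V'(|x|)\frac{x}{|x|}+\varepsilon\,\nabla_x U(t,x),
\]
where $V$ is of class $\mathcal{C}^2$, while $U$ is $\tau$-periodic in $t$ and only of class $\mathcal{C}^1$ in $x$. Boscaggin, Dambrosio and Feltrin showed that three $\tau$-periodic solutions bifurcate from a torus of non-circular $\tau$-periodic solutions, provided that the radial period and the apsidal angle have non-zero Jacobian with respect to energy and angular momentum. We give a short, self-contained proof under the same hypotheses. It needs no action-angle coordinates, Poincar\'e--Birkhoff theorem, Lusternik--Schnirelmann category or cohomology. Its only topological tool is the Schauder--Tychonoff fixed point theorem.
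\end{abstract}

\maketitle

\section{Introduction}\label{section-1}

This paper is concerned with the $\tau$-periodic solutions of
\begin{equation}\label{eq-main}
\ddot x = V'(|x|)\frac{x}{|x|}+\varepsilon\,\nabla_x U(t,x),\qquad x\in\R^2\setminus\{0\},
\end{equation}
where $\varepsilon$ is small and $U$ is $\tau$-periodic in time. For $\varepsilon=0$ we have the central force problem
\begin{equation}\label{eq-centr}
\ddot x = V'(|x|)\frac{x}{|x|}.
\end{equation}
The time-translations and rotations of a non-circular periodic solution of \eqref{eq-centr} form a two-dimensional torus, and one asks how many of its points survive the perturbation. Let $T(H,L)$ and $\Theta(H,L)$ be the radial period and the apsidal angle at energy $H$ and angular momentum $L$, and set
\begin{equation}\label{def-D}
\mathcal{D}=\partial_H T\,\partial_L\Theta-\partial_L T\,\partial_H\Theta .
\end{equation}
The following answer is due to Boscaggin, Dambrosio and Feltrin \cite[Theorem~3.1]{BDF} (the full statement is Theorem~\ref{th-main} below).

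\begin{theorem}\label{th-intro}
If $\mathcal{D}\neq0$ on a torus of non-circular $\tau$-periodic solutions of \eqref{eq-centr}, then, for small $\varepsilon$, system \eqref{eq-main} has three $\tau$-periodic solutions close to that torus.
\end{theorem}

Two approaches to results of this kind are available. The first one is Hamiltonian. In \cite{BDF}, action-angle coordinates are constructed and $\mathcal{D}\neq0$ is shown to be the KAM non-degeneracy condition. The solutions then come from a perturbation theorem of Fonda, Garrione and Gidoni \cite{FGG}. That theorem depends on the higher-dimensional Poincar\'e--Birkhoff theorem of Fonda and Ure\~na \cite{FU}, and through it on Szulkin's infinite-dimensional Lusternik--Schnirelmann theory \cite{Sz}.

The second approach perturbs a non-degenerate critical manifold of the action functional. The theorem of Ambrosetti, Coti Zelati and Ekeland \cite{ACE}, based on a Lyapunov--Schmidt reduction, was applied to circular solutions in \cite{AC}. Boscaggin, Feltrin and Papini \cite{BFP} applied it to non-circular solutions in three-dimensional space, checking non-degeneracy in action-angle coordinates and assuming $U$ twice differentiable in $x$. In Theorem~\ref{th-intro}, however, $\nabla_xU$ is merely continuous, so neither this reduction nor a Poincar\'e map is available. Abstract theorems for $\mathcal{C}^1$ perturbations were given by Chang \cite{Ch} and by Ortega and Ure\~na \cite{OU}. The proof in \cite{OU} uses a relative category, finite-dimensional approximations and the Thom isomorphism.

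Our aim is to prove Theorem~\ref{th-intro}, with the regularity assumed in \cite{BDF}, without any of these results. The proof is variational and rests on three observations.
\begin{itemize}
\item Differentiating the identity $x(t+T)=e^{i\Theta}x(t)$ in $(H,L)$ shows at once that the torus is non-degenerate.
\item Translating and rotating a single transversal subspace turns the action into a function on the product of a torus and a ball. No vector bundles are needed.
\item The Schauder--Tychonoff theorem gives an entire gradient line of this function whose first angle is prescribed at time $0$ and whose second angle is prescribed at time $m$. If the prescribed values are those of no critical point, the action drops twice as $m\to\infty$, and three critical levels appear.
\end{itemize}

Several of the ideas have a history. Working with all bounded gradient lines goes back to Conley and Zehnder \cite{CZ}. Imposing conditions on a gradient line at distant times, and letting it break, is the mechanism of Floer-theoretic cup-length estimates; see Hofer \cite{Ho}, Floer \cite{Fl} and, closest to our setting, Albers and Hein \cite{AH}. There the existence of the lines has a cohomological proof. The point here is that on a torus the conditions are just initial values for the angles. Together with the classical Lyapunov--Perron formula for the other variables, they give a fixed point problem in a compact convex set. Transversal slices are a standard device in problems with symmetry. Finally, the link between the KAM condition and the linearized equation is noted in \cite{BFP}.

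Section~\ref{section-2} recalls the definitions of $T$ and $\Theta$ and treats the linearized equation. Section~\ref{section-3} contains the gradient line argument. In Section~\ref{section-4} the theorem is stated precisely and proved.

\section{Preliminaries on central force problems}\label{section-2}

Let $V\colon(0,+\infty)\to\R$ be of class $\mathcal{C}^2$. We identify $\R^2$ with $\mathbb{C}$, denote the Euclidean product by a dot, and put $\V(x)=V(|x|)$, so that \eqref{eq-centr} reads $\ddot x=\nabla\V(x)$.

\subsection{Periodic solutions}\label{section-2.1}

If $x=re^{i\vartheta}$ solves \eqref{eq-centr} with energy $H=\frac12|\dot x|^2-\V(x)$ and angular momentum $L=r^2\dot\vartheta$, then
\[
\ddot r=-W'(r;L),\qquad \tfrac12\dot r^2+W(r;L)=H,\qquad\text{where } W(r;L)=\frac{L^2}{2r^2}-V(r).
\]
We fix a pair $(H^*,L^*)$, with $L^*\neq0$, and assume that
\begin{itemize}
\item[$(h)$] \emph{the function $H^*-W(\cdot\,;L^*)$ has two simple zeros $0<r_-<r_+$ and is positive between them.}
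\end{itemize}
This holds for every pair in the set $\Lambda$ considered in \cite{BDF}. By the implicit function theorem, $(h)$ persists for $(H,L)$ near $(H^*,L^*)$, with $r_\pm(H,L)$ of class $\mathcal{C}^1$. Let $x_{H,L}$ be the solution of \eqref{eq-centr} with
\[
x(0)=r_-(H,L),\qquad \dot x(0)=iL/r_-(H,L).
\]
Both $x_{H,L}(t)$ and $\dot x_{H,L}(t)$ are $\mathcal{C}^1$ in $(t,H,L)$, and $r=|x_{H,L}|$ oscillates periodically between $r_-(H,L)$ and $r_+(H,L)$. The \emph{radial period} $T(H,L)$ is the minimal period of $r$, and the \emph{apsidal angle} is $\Theta(H,L)=\int_0^{T}Lr^{-2}\,\dd t$. The zeros of $\dot r$ are simple and $T$ is the second positive one. Hence $T$ and $\Theta$ are of class $\mathcal{C}^1$, and \eqref{def-D} makes sense. Uniqueness for the Cauchy problem gives
\begin{equation}\label{eq-return}
x_{H,L}\bigl(t+T(H,L)\bigr)=e^{i\Theta(H,L)}\,x_{H,L}(t).
\end{equation}

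Put $x^*=x_{H^*,L^*}$. For $\theta=(\theta_1,\theta_2)\in\R^2$ and $u\colon\R\to\R^2$, define
\[
(g_\theta u)(t)=e^{i\theta_2}\,u(t+\theta_1).
\]
The functions $g_\theta x^*$ are exactly the solutions with energy $H^*$, angular momentum $L^*$ and $r_-\le|x|\le r_+$. Their initial data form the invariant torus called $\mathcal{T}^0_{(H^*,L^*)}$ in \cite{BDF}.

\subsection{The linearized equation}\label{section-2.2}

\begin{lemma}\label{lem-kernel}
Assume that $x^*$ is $\tau$-periodic and $\mathcal{D}(H^*,L^*)\neq0$. Then the space $K$ of $\tau$-periodic solutions of
\begin{equation}\label{eq-lin}
\ddot v=\nabla^2\V(x^*(t))\,v
\end{equation}
has the basis $\dot x^*,\ ix^*$.
\end{lemma}

\begin{proof}
By the symmetries of \eqref{eq-centr}, both functions belong to $K$. They are independent, since $x^*\cdot ix^*\equiv0$ while $x^*\cdot\dot x^*=r\dot r\not\equiv0$.

As $x^*$ is $\tau$-periodic, at $(H^*,L^*)$ we have $\tau=nT$ and $e^{in\Theta}=1$ for some integer $n\geq1$. For $\eta\in\R^2$, the derivative $v_\eta$ of $x_{H,L}$ at $(H^*,L^*)$ in the direction $\eta$ solves \eqref{eq-lin}. Differentiating the $n$-th iterate of \eqref{eq-return} in this direction, we get
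\[
v_\eta(\cdot+\tau)-v_\eta=n\bigl(\dd\Theta[\eta]\;ix^*-\dd T[\eta]\;\dot x^*\bigr).
\]
Since $\mathcal{D}(H^*,L^*)\ne0$, the right-hand side vanishes only for $\eta=0$. So the linear map $v\mapsto v(\cdot+\tau)-v$ has rank at least two on the four-dimensional space of solutions of \eqref{eq-lin}. Its kernel $K$ therefore has dimension at most two.
\end{proof}

\section{A lemma on critical points}\label{section-3}

We use two textbook facts \cite[Theorems~3.20 and~5.28]{Ru}. In a Banach space, the closed convex hull of a relatively compact set is compact (Mazur). A continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point (Schauder--Tychonoff).

Let $\TT=(\R/\tau\Z)\times(\R/2\pi\Z)$; functions on $\TT$ are also regarded as periodic functions on $\R^2$. Let $Y=Y_+\oplus Y_-$ be an orthogonal splitting of a real Hilbert space, with projections $P_\pm$, and let $B=\{y\in Y\colon\|y\|\le\rho\}$.

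\begin{lemma}\label{lem-three}
Let $F$ be a real function of class $\mathcal{C}^1$ in a neighbourhood of $\TT\times B$, and write
\[
\nabla_yF(\theta,y)=(P_+-P_-)y+N(\theta,y).
\]
Assume that $N(\TT\times B)$ is relatively compact and contained in $\frac12B$. If $F$ has finitely many critical points in $\TT\times B$, then it takes at least three different values on them.
\end{lemma}

\begin{proof}
Choose $\alpha\in\R$ such that no critical point in $\TT\times B$ has $\theta_1=\alpha$ (mod $\tau$) or $\theta_2=\alpha$ (mod $2\pi$). Let $C$ be the closed convex hull of
\[
\bigl\{P_-b-P_+a\colon a,b\in N(\TT\times B)\bigr\}.
\]
Then $C$ is compact and $C\subseteq B$. By a \emph{line} we mean a solution $z=(\theta,y)\colon\R\to\TT\times C$ of $z'=-\nabla F(z)$.

\smallskip
\emph{Step 1. For every $m\in\mathbb{N}$ there is a line $z_m$ with $\theta_1(0)=\alpha$ and $\theta_2(m)=\alpha$.}
Put $M=2\rho+\max_{\TT\times C}|\nabla_\theta F|$. Let $\Gamma$ be the set of $M$-Lipschitz curves $z=(\theta,y)\colon\R\to\R^2\times C$ with $\theta_1(0)=\theta_2(m)=\alpha$. It is non-empty and convex. By the Ascoli--Arzel\`a theorem, it is compact in the topology of locally uniform convergence. For $z\in\Gamma$, define $\tilde z=(\tilde\theta,\tilde y)$ by
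\begin{gather*}
\tilde\theta_1(s)=\alpha-\int_0^s\partial_{\theta_1}F(z(\sigma))\,\dd\sigma,\qquad
\tilde\theta_2(s)=\alpha-\int_m^s\partial_{\theta_2}F(z(\sigma))\,\dd\sigma,\\
\tilde y(s)=\int_0^{\infty}e^{-\sigma}\bigl[P_-N(z(s+\sigma))-P_+N(z(s-\sigma))\bigr]\,\dd\sigma .
\end{gather*}
Being an average of points of $C$, $\tilde y(s)$ lies in $C$. Differentiating, after the substitutions $\sigma'=s\pm\sigma$ in the two terms of the last integral, we find
\begin{equation}\label{eq-tilde}
\tilde\theta'=-\nabla_\theta F(z),\qquad \tilde y'=-(P_+-P_-)\tilde y-N(z).
\end{equation}
Hence $\tilde z$ is $M$-Lipschitz, and $\tilde z\in\Gamma$. The map $z\mapsto\tilde z$ is continuous by dominated convergence, since pointwise convergence in $\Gamma$ is locally uniform. So it has a fixed point, which by \eqref{eq-tilde} is the required line.

\smallskip
\emph{Step 2. Conclusion.}
The lines $z_m$ are $M$-Lipschitz and take values in the compact set $\TT\times C$. Along a subsequence, $z_m\to p$ and $z_m(\cdot+m)\to q$ locally uniformly, and $p,q$ are again lines. By the choice of $\alpha$, neither $p(0)$ nor $q(0)$ is a critical point.

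Along any line $z$, the function $F\circ z$ is bounded and has derivative $-\|\nabla F(z)\|^2$. It thus has limits $F_{\pm}(z)$ at $\pm\infty$, and $\nabla F(z(s_j))\to0$ for suitable sequences $s_j\to\pm\infty$. By compactness, $F_\pm(z)$ are values of $F$ at critical points in $\TT\times C$. Moreover, $F_-(z)>F_+(z)$ if $z(0)$ is not critical.

Finally, $F(z_m(s))\ge F(z_m(m-s))$ for $m\ge2s$. Letting $m\to\infty$ gives $F(p(s))\ge F(q(-s))$, and letting $s\to+\infty$ gives $F_+(p)\geq F_-(q)$. Altogether,
\[
F_-(p)>F_+(p)\ge F_-(q)>F_+(q).\qedhere
\]
\end{proof}

\begin{remark}
No flow has been used, only individual solutions of $z'=-\nabla F(z)$. This is why a continuous gradient is enough.
\hfill$\lhd$
\end{remark}

\section{The main result}\label{section-4}

Let $V$ be of class $\mathcal{C}^2$. Let $U\colon\R\times(\R^2\setminus\{0\})\to\R$ be continuous, $\tau$-periodic in $t$ and differentiable in $x$, with $\nabla_xU$ continuous. We keep the notation of Section~\ref{section-2}.

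\begin{theorem}\label{th-main}
Assume that $(h)$ holds, that $x^*$ is $\tau$-periodic and that
\[
\mathcal{D}(H^*,L^*)\neq0 .
\]
Then there exist $\varepsilon^*,c^*>0$ such that, for $|\varepsilon|<\varepsilon^*$, system \eqref{eq-main} has at least three $\tau$-periodic solutions $x$, each satisfying
\begin{equation}\label{eq-close}
\|x-g_\theta x^*\|_{\mathcal{C}^2}\le c^*|\varepsilon|\qquad\text{for some }\theta\in\TT.
\end{equation}
\end{theorem}

Estimate \eqref{eq-close} is a quantitative form of what \cite{BDF} calls bifurcation from the torus $\mathcal{T}^0_{(H^*,L^*)}$. In particular, for small $\varepsilon$ the solutions have the same winding number as $x^*$. The period $\tau$ need not be minimal.

\begin{proof}
Let $X=H^1(\R/\tau\Z,\R^2)$ and $(u,v)=\int_0^\tau u\cdot v\,\dd t$. The $\tau$-periodic solutions of \eqref{eq-main} are the critical points of the action
\[
\A_\varepsilon(x)=\int_0^\tau\Bigl(\tfrac12|\dot x|^2+\V(x)+\varepsilon\,U(t,x)\Bigr)\dd t,
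\]
which is of class $\mathcal{C}^1$ on the open set of loops in $X$ avoiding the origin. The maps $g_\theta$ preserve $\A_0$, the product $(\cdot,\cdot)$ and the $H^1$-norm.

\smallskip
\emph{Step 1. The transversal subspace.}
Let $\Pi$ be the $L^2$-orthogonal projection onto the space $K$ of Lemma~\ref{lem-kernel}, and let $Y=\{y\in X\colon\Pi y=0\}$, so that $X=K\oplus Y$. By \eqref{eq-lin}, the null space on $X$ of the form
\[
Q(v,w)=(\dot v,\dot w)+(\nabla^2\V(x^*)v,w)
\]
is $K$. Hence $Q$ is non-degenerate on $Y$. With respect to the $H^1$-product, it is represented on $Y$ by an injective self-adjoint operator $A$ of the form identity plus compact. Thus $A$ is invertible. We endow $Y$ with the equivalent product $\langle v,w\rangle=\langle|A|v,w\rangle_{H^1}$, with norm $\|\cdot\|$. Then
\[
Q(v,w)=\langle(P_+-P_-)v,w\rangle\qquad\text{for }v,w\in Y,
\]
where $P_\pm$ are the positive and negative spectral projections of $A$, which are orthogonal for the new product too.

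Let $B\subset Y$ be the closed ball of radius $\rho$ centred at $0$. We take $\rho$ so small that the loops $u=x^*+y$, $y\in 2B$, stay in a fixed compact annulus $R\subset\R^2\setminus\{0\}$ centred at the origin, and that
\begin{equation}\label{eq-trans}
\Pi\dot u\ \text{ and }\ \Pi(iu)\ \text{ form a basis of $K$.}
\end{equation}
This is possible because \eqref{eq-trans} is an open condition which holds at $y=0$.

\smallskip
\emph{Step 2. The function $F$.}
For $(\theta,y)\in\TT\times 2B$, write
\[
u=x^*+y,\qquad x=g_\theta u,\qquad f(t)=\nabla_xU(t,x(t)),
\]
and define
\[
F(\theta,y)=\A_\varepsilon(x)=\A_0(u)+\varepsilon\int_0^\tau U\bigl(t,e^{i\theta_2}u(t+\theta_1)\bigr)\,\dd t .
\]
Differentiation under the integral sign gives
\begin{equation}\label{eq-partials}
\partial_{\theta_1}F=\varepsilon(f,\dot x),\qquad
\partial_{\theta_2}F=\varepsilon(f,ix),\qquad
\dd_yF[v]=\dd\A_0(u)[v]+\varepsilon(g_\theta^{-1}f,v).
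\end{equation}
(For the first formula, use the absolute continuity of $u$ and Fubini's theorem.) Now $x\in X$ and $f,\,g_\theta^{-1}f\in L^2$ depend continuously on $(\theta,y)$. Hence $F$ is of class $\mathcal{C}^1$ near $\TT\times B$.

Since $\dd\A_0(x^*)=0$, we have $\dd_yF[v]=Q(y,v)+(\xi,v)$, where
\[
\xi=\nabla\V(x^*+y)-\nabla\V(x^*)-\nabla^2\V(x^*)y+\varepsilon\,g_\theta^{-1}f .
\]
In other words, $\nabla_yF=(P_+-P_-)y+N$ with $N=S\xi$, where $S\colon L^2\to Y$ is the adjoint of the compact embedding of $Y$ into $L^2$. As $S$ is compact and
\[
\|\xi\|_\infty\le o(\|y\|)+|\varepsilon|\max_{\R\times R}|\nabla_xU|,
\]
after decreasing $\rho$ the set $N(\TT\times B)$ is relatively compact and
\begin{equation}\label{eq-N}
\|N(\theta,y)\|\le\tfrac14\|y\|+c|\varepsilon|\qquad\text{on }\TT\times B,
\end{equation}
with $\rho,c>0$ independent of $\varepsilon$. So $F$ satisfies the assumptions on $N$ in Lemma~\ref{lem-three} whenever $|\varepsilon|<\varepsilon^*:=\rho/(4c)$.

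\smallskip
\emph{Step 3. Critical points of $F$ give solutions.}
Let $(\theta,y)\in\TT\times B$ be critical. The linear functional $v\mapsto\dd\A_\varepsilon(x)[g_\theta v]$ on $X$ vanishes on $Y$, so it equals $(k,\cdot)$ for some $k\in K$. Thus $x$ is a weak, hence $\mathcal{C}^2$, periodic solution of
\[
-\ddot x+\nabla\V(x)+\varepsilon f=g_\theta k .
\]
Multiply this equation by $\dot x$ and by $ix$, and integrate over a period. The terms $-\ddot x+\nabla\V(x)$ give, up to sign, the time derivatives of the energy and of the angular momentum of $x$, so they contribute nothing. By \eqref{eq-partials}, we are left with
\[
(k,\dot u)=(g_\theta k,\dot x)=\partial_{\theta_1}F=0,\qquad (k,iu)=(g_\theta k,ix)=\partial_{\theta_2}F=0 .
\]
Then $k=0$ by \eqref{eq-trans}, and $x$ solves \eqref{eq-main}.

Moreover, $\|y\|=\|(P_+-P_-)y\|=\|N(\theta,y)\|$, so \eqref{eq-N} gives $\|y\|\le2c|\varepsilon|$. Hence $x-g_\theta x^*=g_\theta y$ is $O(\varepsilon)$ in $H^1$, and therefore in the uniform norm. Subtracting the equations for $x$ and $g_\theta x^*$, we see that its second derivative is uniformly $O(\varepsilon)$ as well. This proves \eqref{eq-close}.

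\smallskip
\emph{Step 4. Counting.}
A given loop $x$ comes from only finitely many points $(\theta,y)\in\TT\times B$. Indeed, $y=g_\theta^{-1}x-x^*$ is determined by $\theta$, and the set of $\theta\in\TT$ for which this $y$ lies in $B$ is compact. Each such $\theta$ is a zero of the $\mathcal{C}^1$ map
\[
\TT\to K,\qquad\theta\mapsto\Pi(g_\theta^{-1}x-x^*),
\]
whose partial derivatives there are $-\Pi\dot u$ and $-\Pi(iu)$. By \eqref{eq-trans} it is an isolated zero, so the set is finite.

Consequently, if $F$ has infinitely many critical points in $\TT\times B$, Step~3 yields infinitely many solutions satisfying \eqref{eq-close}. Otherwise, Lemma~\ref{lem-three} and Step~3 yield three such solutions with different values of $\A_\varepsilon$, and these are distinct.
\end{proof}

\begin{remark}
The constants $\varepsilon^*$ and $c^*$ depend on $U$ only through a bound for $|\nabla_xU|$ on $\R\times R$, and $R$ can be taken inside any neighbourhood of $\{r_-\le|x|\le r_+\}$. So $U$ and $V$ need only be defined near this annulus, and $U$ may depend on $\varepsilon$ as long as the bound is uniform. This is the form of the theorem used in \cite[Section~5]{BDF} for the restricted $3$-body problem. The relativistic variant mentioned in \cite[Remark~3.2]{BDF} concerns a different equation and is not treated here.
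\hfill$\lhd$
\end{remark}

\end{document}
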